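\documentclass{amsart}

\usepackage{amsthm,amssymb,enumitem}

\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\PGL}{PGL}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Steinberg relations and the dilogarithm]{Heights of Steinberg relations\\
and the five-term equation over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\psi$ be a real solution of the five-term equation over a number field.
We prove that if $\psi$ grows less than quadratically in the logarithmic
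height, then it is a linear combination of Bloch--Wigner dilogarithms.
This growth condition is optimal, and we classify the solutions of quadratic
growth. We also obtain a sharp quantitative form of Garland's theorem that
$K_2$ of a number field is torsion.
\end{abstract}

\maketitle

\section{Introduction}
Fix a number field $F$, and write $h$ for the absolute logarithmic Weil height.
The \textbf{five-term equation over $F$} asks for functions
$\psi : F\setminus\{0,1\} \to \R$ such that
\begin{equation}\label{eqn:five}
\psi(x)-\psi(y)+\psi\Big(\frac{y}{x}\Big)
-\psi\Big(\frac{1-x^{-1}}{1-y^{-1}}\Big)+\psi\Big(\frac{1-x}{1-y}\Big)=0
\end{equation}
whenever $x \ne y$. Each embedding $\sigma: F \to \C$ gives a bounded solution
$D(\sigma z)$, where
\[
D(z)=\operatorname{Im}\Li_2(z)+\arg(1-z)\log|z|
\]
is the Bloch--Wigner dilogarithm. There are many other solutions. By an
\textbf{alternating form} we mean a map $\omega: F^\times\times F^\times\to\R$
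that is a homomorphism in each variable and satisfies $\omega(a,a)=0$.
For every such form, $\omega(z,1-z)$ satisfies \eqref{eqn:five}.
The problem we consider is to find the weakest growth condition that singles
out the dilogarithms. It is modelled on two classical results,
from \cite{Bloch} and \cite{Wirsing}.

\begin{thm}[Bloch]
A measurable function $\C\setminus\{0,1\}\to\R$ satisfying \eqref{eqn:five}
agrees almost everywhere with a multiple of $D$.
\end{thm}

\begin{thm}[Wirsing]
A completely additive real function $f$ on the positive integers with
$f(n+1)-f(n)=o(\log n)$ is a multiple of the logarithm.
\end{thm}

Measurability gives no information on a countable field. Over number fields,
the characterizations of the dilogarithm known to us assume boundedness.
Bounded solutions of \eqref{eqn:five} are bounded cocycles for $\PGL_2$
(see Burger and Monod \cite{BM}), and the closest earlier work is
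Monod's \cite{Monod} on the bounded cohomology of algebraic groups over local
and global fields. We have not seen the problem of unbounded solutions posed
in print. The next two theorems solve it. Let $\sigma_1,\dotsc,\sigma_{r_2}$
represent the complex places of $F$.

\begin{theorem}\label{thm:rigid}
Let $\psi : F\setminus\{0,1\} \to \R$. Assume that
\begin{enumerate}[label=(\alph*)]
\item $\psi$ satisfies \eqref{eqn:five};
\item $\psi(z)=o(h(z)^2)$ as $h(z)\to\infty$.
\end{enumerate}
Then $\psi(z)=\sum_{i=1}^{r_2} c_i D(\sigma_i z)$ for some real numbers $c_i$.
\end{theorem}

For a place $v$ of $F$ put
$\ell_v(x)=[F_v:\Q_v]\,[F:\Q]^{-1}\log|x|_v$, so that
$\sum_v \ell_v(x)=0$ and $\sum_v|\ell_v(x)|=2h(x)$.

\begin{theorem}\label{thm:quad}
The solutions of \eqref{eqn:five} with $\psi(z)=O(1+h(z)^2)$ are exactly the
functions
\[
\psi(z)=\sum_{i=1}^{r_2} c_i D(\sigma_i z)
+\sum_{v,w} c_{v,w}\,\ell_v(z)\,\ell_w(1-z),
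\]
where the $c_i$ are real, and $(c_{v,w})$ is a bounded antisymmetric real
matrix indexed by the places of $F$.
\end{theorem}

In particular, $o$ cannot be replaced by $O$ in Theorem~\ref{thm:rigid}.
Over $\Q$, for instance, $\ell_2(z)\ell_3(1-z)-\ell_3(z)\ell_2(1-z)$ is a
solution of quadratic growth which is non-zero at $z=3$.

Our third theorem is a dual statement about $K_2$. By the work of Garland
\cite{Garland} and of Bass and Tate \cite{BT}, the group $K_2(F)$ is torsion.
Equivalently, every $a\wedge b\in\bigwedge^2(F^\times\otimes\Q)$ is a rational
combination of Steinberg elements $z\wedge(1-z)$. Computations of $K_2$,
such as those of Belabas and Gangl \cite{BG}, search for relations of this kind.
We control their heights and their coefficients simultaneously.

\begin{theorem}\label{thm:fill}
There is a constant $C$, depending only on $F$, with the following property.
For all $a$, $b\in F^\times$ and all $k\ge C(1+h(a)+h(b))$ we can write
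\[
a\wedge b=\sum_i c_i\; z_i\wedge(1-z_i), \qquad c_i\in\Q,\quad
z_i\in F\setminus\{0,1\},
\]
in such a way that
\begin{enumerate}[label=(\alph*)]
\item $h(z_i)\le k$ for all $i$;
\item $\sum_i |c_i|\le C\,h(a)h(b)/k^2$.
\end{enumerate}
\end{theorem}

Thus relations of linear height and bounded total weight always suffice.
The rate $k^{-2}$ is optimal for every multiplicatively independent pair
$a$, $b$. Indeed, some form $\ell_v\wedge\ell_w$ is non-zero on $a\wedge b$,
and it is $O(k^2)$ on each $z_i\wedge(1-z_i)$.

\bigskip

All three theorems come from a single inequality. For an alternating form
$\omega$ let
\[
M_\omega(k)=\max_{h(a),\,h(b)\le k}|\omega(a,b)|,\qquad
E_\omega(k)=\max_{h(z)\le k,\; z\ne 0,1}|\omega(z,1-z)|.
\]
These maxima exist by Northcott's theorem.

\begin{theorem}\label{thm:key}
There is an integer $C\ge 1$, depending only on $F$, such that
\[
M_\omega(k)\le C\,E_\omega(Ck)
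\]
for every alternating form $\omega$ and every $k\ge 1$.
\end{theorem}

The proof is elementary and does not use Garland's theorem. It proceeds by
contradiction, and we do not compute $C$. The only deep result we need is the
following, which enters in Theorems~\ref{thm:rigid} and~\ref{thm:quad}.
It combines \cite{Bloch}, \cite{Borel} and \cite{Suslin}; see also \cite{NY}.

\begin{theorem}[Bloch, Borel, Suslin]\label{thm:BBS}
Let $\mathcal{P}(F)$ be the $\Q$-vector space with generators $[z]$, for
$z\in F\setminus\{0,1\}$, and the five-term relations \eqref{eqn:five}.
The rule $[z]\mapsto z\wedge(1-z)$ defines a linear map
$\partial:\mathcal{P}(F)\to\bigwedge^2(F^\times\otimes\Q)$, and the rule
$[z]\mapsto (D(\sigma_i z))_i$ induces an isomorphism
$\ker(\partial)\otimes\R\cong\R^{r_2}$.
\end{theorem}

Section~\ref{sec:reduce} bounds an alternating form at one scale by its values
at a smaller scale. Section~\ref{sec:average} averages the Steinberg relation
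over solutions of $m_1a_1x_1+m_2a_2x_2+m_3a_3x_3=0$, in such a way that only
the contribution of the $m_i$ survives. This requires local conditions on the
$m_i$, which we remove in Section~\ref{sec:key} to obtain
Theorem~\ref{thm:key}. Theorems~\ref{thm:rigid}, \ref{thm:quad} and
\ref{thm:fill} are deduced in Section~\ref{sec:deduce}, and
Section~\ref{sec:Rogers} treats the Rogers dilogarithm.

\section{A reduction lemma}\label{sec:reduce}
Write $d=[F:\Q]$ and $F_\infty=F\otimes\R$, and let $\OO$ be the ring of
integers of $F$. From now on an \emph{integer} is an element of $\OO$, unless
it is clearly a counting parameter or an exponent. The \emph{size} $\|x\|$ of
$x\in F_\infty$ is the largest of its archimedean absolute values, and $\Norm$
denotes the absolute norm. If $a$, $b$ are non-zero integers, then
$h(a/b)\le\log\max(\|a\|,\|b\|)$. Conversely, an element of height at most $k$
is a quotient of integers of size at most $e^{dk}$: take as denominator the
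leading coefficient of its minimal polynomial over $\Z$.

For an alternating form $\omega$, let $G_\omega(X)$ be the maximum of
$|\omega(a,b)|$ over non-zero integers of size at most $X$. Then
\begin{equation}\label{eqn:GM}
G_\omega(e^k)\le M_\omega(k)\le 4\,G_\omega(e^{dk}).
\end{equation}
Put $\Omega(a,b,c)=\omega(a,b)+\omega(b,c)+\omega(c,a)$. Since $\omega$ is
insensitive to signs, for $a$, $b$, $c\in F^\times$ we have
\begin{equation}\label{eqn:abc}
a+b+c=0 \quad\Longrightarrow\quad \Omega(a,b,c)=\omega(z,1-z),
\quad\text{where } z=-a/c.
\end{equation}

The following argument is a variant of Tate's method for reducing symbols
\cite{BT}, with Thue's pigeonhole lemma in place of division with remainder.

\begin{lemma}\label{lem:reduce}
There is a constant $c\ge 2$, depending only on $F$, such that for every
alternating form $\omega$ and every $X\ge c$,
\[
G_\omega(X^2/c)\ll G_\omega(cX)+E_\omega(3\log X).
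\]
The implied constant is absolute.
\end{lemma}

\begin{proof}
Denote the right-hand side by $K$, and call a non-zero integer \emph{small} if
its size is at most $cX$. For $T\ge1$, the number of integers of size at most
$T$ lies between two positive multiples of $T^d$.

Let $n$ be a non-zero integer with $\|n\|\le X^2/c$. We first show that
\begin{equation}\label{eqn:mu}
\omega(x_1/x_2,\,n)=O(K)
\end{equation}
for all non-zero integers $x_1$, $x_2$ of size at most $X$. Choose $x_1$, $x_2$
so that $\mu=|\omega(x_1/x_2,n)|$ is maximal. There are $\gg c^dX^{3d}$
integer triples $(y_1,y_2,w)$ with $\|y_i\|\le X/2$ and $\|w\|\le cX/2$.
On these, $x_1^2y_2-x_2^2y_1-nw$ takes $O(X^{3d})$ values. If $c$ is large,
two triples give the same value, and their difference is a non-zero solution of
\[
x_1^2y_2-x_2^2y_1=nw,\qquad \|y_1\|,\,\|y_2\|\le X,\quad \|w\|\le cX.
\]
At most one of $y_1$, $y_2$, $w$ is zero. If $y_1y_2=0$, then $n$ is a product
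of three small integers divided by a fourth, and so $\mu=O(K)$.
If $w=0$, then $(x_1/x_2)^2=y_1/y_2$, and so $2\mu\le\mu$.
Otherwise we apply \eqref{eqn:abc}. The three terms of the equation have size
at most $X^3$, and each pairing of two small integers is $O(K)$. Hence
\[
2\,\omega(x_1/x_2,n)-\omega(y_1/y_2,n)=O(K),
\]
and $2\mu\le\mu+O(K)$. This proves \eqref{eqn:mu}.

Let $b$ be a second non-zero integer with $\|b\|\le X^2/c$. On the
$\gg X^{3d}$ triples $(x_1,x_2,w)$ with entries of size at most $X/2$, the
expression $bx_2-x_1-nw$ takes $O(c^{-d}X^{3d})$ values. For large $c$ we
obtain a non-zero solution of
\[
bx_2-x_1=nw,\qquad \|x_1\|,\,\|x_2\|,\,\|w\|\le X.
\]
If $x_1x_2w\ne0$, then \eqref{eqn:abc} gives
\[
\omega(b,n)=\omega(x_1/x_2,n)+\omega(b,x_1/w)+O(K).
\]
If instead $x_1$, $x_2$ or $w$ is zero, then $\omega(b,n)$ equals
$\omega(w/x_2,n)$, $\omega(b,x_1/w)$ or $\omega(x_1/x_2,n)$ respectively.
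In every case, \eqref{eqn:mu} for $n$ and for $b$ shows that
$\omega(b,n)=O(K)$.
\end{proof}

\section{An averaging lemma}\label{sec:average}
It is enough to prove Theorem~\ref{thm:key} for $k\ge C$, since it then holds
for all $k\ge1$ with $C^2$ in place of $C$. Throughout this section and the
next we assume that no such $C$ exists. After rescaling, we obtain for each
$j\ge1$ a number $k_j\ge j$ and an alternating form $\omega_j$ with
\begin{equation}\label{eqn:hyp}
M_{\omega_j}(k_j)=1,\qquad E_{\omega_j}(jk_j)<1/j.
\end{equation}
We suppress the index $j$. All objects may depend on $j$ unless they are called
\emph{fixed}, all limits are taken as $j\to\infty$, and implied constants are
independent of $j$. Finitely many $j$ may always be discarded. An element
$x\in F^\times$ is \emph{moderate} if $h(x)=O(k)$. For an integer this is
equivalent to $\log\|x\|=O(k)$. For $x$, $y\in F_\infty^\times$ we write
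$x\approx y$ if $x/y\to1$ in $F_\infty$.

\begin{lemma}\label{lem:bounded}
For each fixed $A\ge 1$ we have $E_\omega(Ak)\to0$ and $M_\omega(Ak)=O(1)$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eqn:hyp}. For $t\ge k$, taking
$cX=e^t$ in Lemma~\ref{lem:reduce} gives
$G_\omega(e^{3t/2})\ll G_\omega(e^t)+E_\omega(3t)$.
Start from $G_\omega(e^k)\le1$, iterate a fixed number of times, and
use \eqref{eqn:GM}.
\end{proof}

\begin{lemma}\label{lem:average}
Let $m_1$, $m_2$, $m_3$ be pairwise coprime moderate integers with
$m_1\approx m_2\approx m_3$. Then $\Omega(m_1,m_2,m_3)\to0$.
\end{lemma}

\begin{proof}
We construct a random solution of $\sum m_ia_ix_i=0$ and take the expectation
of \eqref{eqn:abc}. Two measures will be called \emph{close} if their total
variation distance is $o(1)$. Every variable below has height $O(k)$, uniformly.
By Lemma~\ref{lem:bounded}, replacing a law by a close one therefore changes
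the expectation of $\omega$ by $o(1)$.

\smallskip
\emph{The variables $a_i$.}
Put
\[
Q=\Norm(m_1m_2m_3)\prod_{p\le k}p,\qquad R=Q^2,\qquad T=\lceil\log k\rceil R.
\]
Then $\log Q\asymp k$. Fix a $\Z$-basis of $\OO$, and let $\mathcal{B}(S)$ be
the set of integers whose coordinates lie in $[0,S)$. Let $\mathcal{A}$ be the
set of elements of $T+\mathcal{B}(R)$ coprime to $Q$. We have $a\approx T$
uniformly for $a\in\mathcal{A}$, and in particular $\Norm a\le(2T)^d$.
Each invertible class modulo $Q$ contains exactly $Q^d$ elements of
$\mathcal{A}$, and
\[
\#\mathcal{A}\ge R^d\prod_{p\mid Q}(1-1/p)^d\gg R^d(\log k)^{-d}.
\]
Distinct integers that are congruent modulo a non-zero ideal $\fd$ differ by an
element of size at least $(\Norm\fd)^{1/d}$. Hence a class modulo $\fd$ contains
\begin{equation}\label{eqn:class}
O(R^d/\Norm\fd+1)
\end{equation}
elements of $T+\mathcal{B}(R)$. Let $a_1$, $a_2$, $a_3$ be independent and
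uniform in $\mathcal{A}$, and put $L=(\log k)^{2d}$. An ideal $\fd\ne\OO$ can
divide $a_i$ only if it is coprime to $Q$ and $k<\Norm\fd\le(2T)^d$.
For such $\fd$, the bound \eqref{eqn:class} gives
\begin{equation}\label{eqn:div}
\PP(\fd\mid a_i)\ll L/\Norm\fd.
\end{equation}
Let $\chi(a)$ be the indicator of the event that the entries of
$a=(a_1,a_2,a_3)$ are pairwise coprime. This event fails with probability
\[
\ll L^2\sum_{\Norm\fd>k}(\Norm\fd)^{-2}\ll L^2/k=o(1).
\]
Our random triple $a$ is obtained by conditioning on $\chi(a)=1$. Its law is
invariant under permutations. The integers $q_i=m_ia_i$ are pairwise coprime,
and $q_1\approx q_2\approx q_3$ uniformly in $a$.

\smallskip
\emph{The variables $x_i$.}
Put $Y=(Q(2T)^{2d})^3$. Given $a$, choose $(x_1,x_2,x_3)$ uniformly among the
integer solutions of
\[
q_1x_1+q_2x_2+q_3x_3=0,\qquad \|x_i\|\le Y.
\]
Let
\begin{gather*}
H=\{(x_1,x_2)\in F_\infty^2:\ \|x_1\|,\ \|x_2\|,\ \|x_1+x_2\|\le Y\},\\
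\Lambda_a=\{(x_1,x_2)\in\OO^2:\ q_1x_1+q_2x_2\equiv0\pmod{q_3}\}.
\end{gather*}
Then $(x_1,x_2)$ is uniform on $\Lambda_a\cap H_a$, where the convex body
$H_a$ is defined like $H$, with $(q_1x_1+q_2x_2)/q_3$ in place of $x_1+x_2$.
The bodies $H$ and $H_a$ differ by a set of relative volume $o(1)$.

Let $P\le Y^{1/3}$ be a positive rational integer, and tile $\OO^2$ by the
translates of $\mathcal{B}(P)^2$ under $P\OO^2$. Of the tiles meeting $H$,
all but a proportion $O(P/Y)$ are contained in $H$. The same holds for $H_a$ and
for $H\cap H_a$. We use this in two ways.

First take $P=\Norm q_3$. Each tile contains the same number of points of
$\Lambda_a$. So the law of $(x_1,x_2)$ given $a$ is close to the uniform law on
$\Lambda_a\cap H$. As $q_2$ is invertible modulo $q_3$, the first coordinates
of the points of $\Lambda_a$ in a tile are equidistributed over the
corresponding translate of $\mathcal{B}(P)$. So the law of $x_1$ given $a$ is
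close to the law $\pi$ of the first coordinate on $\OO^2\cap H$. Permuting the
indices, we conclude that
\begin{equation}\label{eqn:single}
\text{the law of each $x_i$ given $a$ is close to $\pi$, uniformly in $a$.}
\end{equation}
In particular $x_1x_2x_3=0$ with probability $o(1)$. We set $\omega=0$ when an
argument vanishes; this affects our expectations by $o(1)$.

Secondly, write $\langle f\rangle$ for the mean of a function $f$ over
$\OO^2\cap H$. If $f$ is periodic modulo $P$ and $|f|\le P$, then
$\langle f\rangle$ differs from the mean over a period by $O(P^2/Y)=o(1)$.

\smallskip
\emph{The law of $(x_1,x_2)$ is close to a symmetric measure.}
We prove this by a second moment calculation, as in Linnik's dispersion method.
In this step, $\EE$ and $\PP$ refer to independent $a_i$. Let $r$ be the class
of $(a_1,a_2)$ modulo $Q$, and define functions on $\OO^2$ by
\[
\alpha_r=\Norm(m_3)\,\mathbf{1}_{m_3\mid q_1x_1+q_2x_2},\qquad
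\beta_a=\Norm(a_3)\,\mathbf{1}_{a_3\mid q_1x_1+q_2x_2}.
\]
When $\chi(a)=1$, both have mean $1$ over a period. By the previous step, the
law of $(x_1,x_2)$ is close to the measure with density
$\EE[\chi(a)\alpha_r\beta_a]$ relative to the uniform law on $\OO^2\cap H$.

The condition defining $\alpha_r$ reads $x_1\equiv\rho x_2\pmod{m_3}$, where
$\rho=-q_2/q_1$ is uniform in $(\OO/m_3)^\times$. Thus $\EE[\alpha_r]$ is
symmetric in $x_1$ and $x_2$, and so is $H$. Also
$\langle\EE[(1-\chi(a))\alpha_r]\rangle=o(1)$. It therefore suffices to show
that $\langle\alpha_r|u_r|\rangle\to0$ uniformly in $r$, where
\[
u_r=\EE[\,\chi(a)(\beta_a-1)\mid r\,].
\]
By the Cauchy--Schwarz inequality, it is enough to show that
$\langle\alpha_ru_r^2\rangle\to0$ uniformly in $r$.

Given $r$, let $a'$ be an independent copy of $a$, and suppose
$\chi(a)=\chi(a')=1$. The conditions defining $\beta_a$ and $\beta_{a'}$ have
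the form $x_1\equiv\rho x_2\pmod{a_3}$ and $x_1\equiv\rho' x_2\pmod{a_3'}$.
They are compatible exactly when $(\rho-\rho')x_2$ lies in the ideal
$(a_3,a_3')$, and then they determine $x_1$ modulo the least common multiple
of $a_3$ and $a_3'$. It follows that the mean of $\beta_a\beta_{a'}$ over a
period is $\Norm\fg$, where
\[
\fg=(a_3,\;a_3',\;a_1a_2'-a_2a_1').
\]
As $m_3$ is coprime to $a_3a_3'$, the function
$\alpha_r(\beta_a-1)(\beta_{a'}-1)$ has mean $\Norm\fg-1$ over a period. It is
periodic modulo $P=\Norm(m_3a_3a_3')\le Y^{1/3}$, and bounded by $P$.
Therefore
\[
\langle\alpha_ru_r^2\rangle\le o(1)+\sum_{\fd\ne\OO}\Norm\fd\cdot
\PP\big(\chi(a)=\chi(a')=1 \text{ and } \fd\supseteq\fg \bigm| r\big).
\]
In the event on the right, $\fd$ divides $a_3$ and $a_3'$, and $a_2'$ is
coprime to $\fd$. Given $r$, $a_2$, $a_1'$ and $a_2'$, the variable $a_1$ is
then confined to one class modulo $Q\fd$. By \eqref{eqn:class}, this has
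conditional probability $O(1/\Norm\fd+Q^{-d})$. Together with \eqref{eqn:div},
this gives
\[
\langle\alpha_ru_r^2\rangle\ll o(1)+L^2\!\!\sum_{k<\Norm\fd\le(2T)^d}
\Big(\frac{1}{(\Norm\fd)^2}+\frac{1}{Q^d\Norm\fd}\Big)
\ll o(1)+L^2\Big(\frac1k+\frac{k}{Q^d}\Big),
\]
which tends to $0$. The same argument applies to $(x_2,x_3)$ and $(x_3,x_1)$.

\smallskip
\emph{Conclusion.}
By \eqref{eqn:abc} and Lemma~\ref{lem:bounded}, the expectation of
$\Omega(q_1x_1,q_2x_2,q_3x_3)$ tends to $0$. With indices modulo $3$, and for
$x_1x_2x_3\ne0$, this quantity equals
\begin{multline*}
\Omega(m_1,m_2,m_3)+\sum_i\big(\omega(m_i,a_{i+1})-\omega(m_i,a_{i-1})\big)
+\sum_i\omega(a_i,a_{i+1})\\
+\sum_i\big(\omega(q_i,x_{i+1})-\omega(q_i,x_{i-1})\big)
+\sum_i\omega(x_i,x_{i+1}).
\end{multline*}
The first two sums have expectation $0$, because the law of $a$ is invariant
under permutations. The third has expectation $o(1)$ by \eqref{eqn:single}.
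So does the fourth, since $\omega$ is antisymmetric and the law of
$(x_i,x_{i+1})$ is close to a symmetric measure.
\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:key}
We keep the assumption \eqref{eqn:hyp} and the conventions of
Section~\ref{sec:average}. For $p\in F_\infty^\times$ let
$\lambda(p)=\max_{v\mid\infty}\big|\log|p|_v\big|$, and call $p$ a
\emph{position} if $\lambda(p)=O(k)$. Moderate elements of $F^\times$ are
positions, and positions have roots of every odd order. A \emph{fraction} is a
quotient of two coprime moderate integers. A fraction is coprime to an integer,
or to another fraction, if its numerator and denominator both are.

\begin{lemma}\label{lem:approx}
Fix $s\ge1$ and $A>0$. Let $p_1,\dotsc,p_s$ be positions and $n$ a moderate
integer. There are a fixed $B>0$ and moderate integers $g_1,\dotsc,g_s$,
coprime to each other and to $n$, such that, with $t=e^{Bk}$,
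\[
g_i=tp_i\,\big(1+O(e^{-Ak})\big).
\]
Here $B$ depends only on $F$, $s$, $A$ and on bounds for $\lambda(p_i)/k$ and
$h(n)/k$.
\end{lemma}

\begin{proof}
Let $\xi_i$ be a root of $tp_i$ of order $3^{s-i}$. For a non-zero integer $q$,
every point of $F_\infty$ is within $O(\|q\|)$ of $1+q\OO$. We may therefore
choose in turn $\gamma_i\equiv1\pmod{n\gamma_1\cdots\gamma_{i-1}}$ with
\[
\|\gamma_i-\xi_i\|\ll\|n\gamma_1\cdots\gamma_{i-1}\|.
\]
By induction, the right-hand side is at most $e^{O(k)}t^{3^{i-s}/2}$, while
every coordinate of $\xi_i$ has absolute value $e^{O(k)}t^{3^{i-s}}$. The
implied constants do not depend on $B$. Take $B$ large and
$g_i=\gamma_i^{3^{s-i}}$.
\end{proof}

Taking quotients, we can approximate any fixed number of positions, with
relative error $O(e^{-Ak})$, by fractions coprime to each other and to a given
moderate integer.

\begin{lemma}\label{lem:near1}
Let $m$, $m'$, $n$, $n'$ be moderate integers with $m\approx m'$ and
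$n\approx n'$, and suppose that $mm'$ is coprime to $nn'$. Then
$\omega(m/m',n/n')\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:approx}, choose $g_1\approx t/m$, $g_2\approx t/n$ and
$g_3\approx t$, coprime to each other and to $mm'nn'$. Then $\omega(m/m',n/n')$
equals
\[
\Omega(mg_1,ng_2,g_3)-\Omega(m'g_1,ng_2,g_3)-\Omega(mg_1,n'g_2,g_3)
+\Omega(m'g_1,n'g_2,g_3),
\]
and Lemma~\ref{lem:average} applies to each term.
\end{proof}

\begin{lemma}\label{lem:steinberg}
Let $y\ne 1$ and $z$ be coprime fractions with $y\approx1$ and $z\approx1-y$.
Then $\omega(y,z)\to0$.
\end{lemma}

\begin{proof}
Write $y=a/c$ with $a$, $c$ coprime, and put $b=c-a$, which is coprime to $ac$.
By \eqref{eqn:abc},
\[
\omega(y,b)-\omega(a,c)=\Omega(a,b,-c)\to0.
\]
Choose $g_1\approx g_2\approx t/a$ and $g_3\approx t$, coprime to each other and
to $ac$. By Lemma~\ref{lem:average},
\[
2\omega(a,c)+\omega(y,\,g_1g_2/g_3^2)
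=\Omega(ag_1,cg_2,g_3)+\Omega(ag_2,cg_1,g_3)\to0.
\]
Hence $\omega(y,b^2g_1g_2/g_3^2)\to0$. Now $b^2g_1g_2/g_3^2\approx z^2$, and
both sides are quotients of integers coprime to $ac$. So
$\omega(y,z^2)\to0$ by Lemma~\ref{lem:near1}.
\end{proof}

Write $p\sim q$ if $p/q=1+O(e^{-\varepsilon k})$ for some fixed
$\varepsilon>0$.

\begin{lemma}\label{lem:local}
Let $x$, $x'$ be coprime fractions with $x\sim1$. Then $\omega(x,x')\to0$.
\end{lemma}

\begin{proof}
Say $x=1+O(e^{-\varepsilon k})$. First let $z$ be a fraction coprime to $x$,
such that $z\to0$ and $(x-1)/z\to0$ in $F_\infty$. Choose a fraction $y$,
coprime to $x$ and $z$, so close to $1-z$ that $1-y\approx z$. Then $xy$ is a
fraction coprime to $z$, and $1-xy\approx z$. By Lemma~\ref{lem:steinberg}, both
$\omega(y,z)$ and $\omega(xy,z)$ tend to $0$. Thus $\omega(x,z)\to0$.

Now fix an odd $J$ with $\lambda(x')\le J\varepsilon k/4$, and let $p$ be a
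$J$-th root of $x'$ in $F_\infty$. Choose fractions
$z_1\approx e^{-\varepsilon k/2}p$ and $z_2\approx e^{-\varepsilon k/2}$ coprime
to $x$. The first paragraph applies to both. Since $x'\approx(z_1/z_2)^J$,
Lemma~\ref{lem:near1} gives $\omega(x,x')\to0$.
\end{proof}

\begin{lemma}\label{lem:coprime}
If $m$, $n$ are coprime moderate integers, then $\omega(m,n)\to0$.
\end{lemma}

\begin{proof}
Given positions $p$, $q$, choose coprime fractions $x\sim p$ and $y\sim q$, and
put $W(p,q)=\omega(x,y)$. Up to $o(1)$, this is independent of the choice.
Indeed, given two choices, we compare each with a third that is coprime to both,
changing one argument at a time by Lemma~\ref{lem:local}. A product of coprime
fractions is a fraction. Hence, up to $o(1)$, the pairing $W$ is antisymmetric
and a homomorphism in each variable. As $\omega(m,n)=W(m,n)+o(1)$, it suffices
to show that $W(p,q)\to0$ for all positions $p$, $q$.

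By Lemmas~\ref{lem:approx} and~\ref{lem:bounded}, there is a constant $C_0$ such
that $\limsup|W(p,q)|\le C_0$ whenever $\lambda(p)$, $\lambda(q)\le k$. Let $J$,
$J'$ be fixed positive rational integers, with $J'$ odd. Passing to $p^J$ and to
a $J'$-th root of $q$, we find that
\begin{equation}\label{eqn:small}
\lambda(p)\le k/J,\quad\lambda(q)\le J'k\quad\Longrightarrow\quad
\limsup|W(p,q)|\le C_0J'/J.
\end{equation}
In particular, multiplying either argument of $W$ by a position with
$\lambda=O(1)$ changes its value by $o(1)$.

Fix $J$. For an infinite place $v$, let $\eta_v$ be the position equal to
$e^{-k/J}$ at $v$ and to $1$ elsewhere. We claim that $W(\eta_v,\eta_w)\to0$.
For $v=w$ this is antisymmetry. For $v\ne w$, choose coprime moderate integers
$a$, $c$ such that $a/c$ is within $O(e^{-2k})$ of $e^{-k/J}$ at $v$, of
$1-e^{-k/J}$ at $w$, and of $1/2$ at the other infinite places. Put $b=c-a$.
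Then $a/c$ and $b/c$ differ from $\eta_v$ and $\eta_w$ by factors with
$\lambda=O(1)$. Since $a$, $b$, $c$ are pairwise coprime,
\[
W(\eta_v,\eta_w)=W(a,b)+W(b,c)+W(c,a)+o(1)=\Omega(a,b,-c)+o(1),
\]
and the claim follows from \eqref{eqn:abc}.

Finally let $p$, $q$ be arbitrary positions. Write $p=p_0p_1$ and $q=q_0q_1$,
where $\lambda(p_1)$, $\lambda(q_1)\le k/J$, and where $p_0$, $q_0$ are products
of the $\eta_v$ with bounded exponents in $\Z$. The claim gives
$W(p_0,q_0)\to0$, so
\[
W(p,q)=W(p_1,q)+W(p_0,q_1)+o(1).
\]
By \eqref{eqn:small} we have $\limsup|W(p,q)|\ll1/J$, with a constant
independent of $J$. Let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
By \eqref{eqn:hyp}, there are $a$, $b$ of height at most $k$ with
$|\omega(a,b)|=1$. Let $S$ be the set of prime ideals at which $a$ or $b$ is not
a unit, and let $\nu$ be the class number of $F$. By Dirichlet's unit theorem,
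each $\fp^\nu$ has a generator $\varpi_\fp$ with
$\log\|\varpi_\fp\|\ll\log\Norm\fp$. For $I\subseteq S$ put
\[
a_I=\prod_{\fp\in I}\varpi_\fp^{\operatorname{ord}_\fp(a)},\qquad
b_I=\prod_{\fp\in I}\varpi_\fp^{\operatorname{ord}_\fp(b)}.
\]
We have $\sum_\fp|\operatorname{ord}_\fp(a)|\log\Norm\fp\ll k$, and likewise for
$b$. So $a_I$ and $b_I$ are fractions, and $a^\nu/a_S$ and $b^\nu/b_S$ are
moderate units. Units are coprime to every integer, and hence
Lemma~\ref{lem:coprime} gives
\[
\nu^2\omega(a,b)=\omega(a_S,b_S)+o(1).
\]
Since $\omega(\varpi_\fp,\varpi_\fp)=0$, we have
\[
\omega(a_S,b_S)=\frac{4}{2^{\#S}}\sum_{I\subseteq S}\omega(a_I,b_{S\setminus I}).
\]
Choose $I$ for which the summand is largest in absolute value. The fractions
$a_I$ and $b_{S\setminus I}$ are coprime, so this summand tends to $0$ by
Lemma~\ref{lem:coprime}. Thus $\omega(a,b)\to0$, contrary to the choice of $a$
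and $b$.
\end{proof}

\section{Proof of Theorems~\ref{thm:rigid}, \ref{thm:quad} and~\ref{thm:fill}}
\label{sec:deduce}
The conventions of the last two sections are no longer in force.

\begin{lemma}\label{lem:shape}
Every solution of \eqref{eqn:five} over $F$ has the form
\[
\psi(z)=\sum_{i=1}^{r_2}c_iD(\sigma_iz)+\omega(z,1-z),
\]
with $c_i\in\R$ and $\omega$ an alternating form.
\end{lemma}

\begin{proof}
A solution is the same as a $\Q$-linear map $\mathcal{P}(F)\to\R$. By
Theorem~\ref{thm:BBS}, after subtracting a combination of dilogarithms we may
assume that it vanishes on $\ker(\partial)$. It then factors through the image
of $\partial$, and we extend it linearly to $\bigwedge^2(F^\times\otimes\Q)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:rigid}}
Write $\psi$ as in Lemma~\ref{lem:shape}. Since $D$ is bounded, assumption (b)
gives $E_\omega(k)=o(k^2)$. By Theorem~\ref{thm:key}, $M_\omega(k)=o(k^2)$.
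For any $a$, $b\in F^\times$ we then have
$\omega(a,b)=n^{-2}\omega(a^n,b^n)\to0$ as $n\to\infty$. Hence $\omega=0$. \qed

\subsection*{Proof of Theorem~\ref{thm:quad}}
The functions in the statement are solutions, and the double sum is at most
$4\sup|c_{v,w}|\,h(z)h(1-z)$ in absolute value. So they have the required growth.

Conversely, let $\psi(z)=O(1+h(z)^2)$ be a solution, and write it as in
Lemma~\ref{lem:shape}. By Theorem~\ref{thm:key}, there is a constant $K$ with
$M_\omega(k)\le Kk^2$ for $k\ge1$. If $a$, $b$ are not roots of unity, we apply
this to $a^{\lfloor k/h(a)\rfloor}$ and $b^{\lfloor k/h(b)\rfloor}$ and let
$k\to\infty$. This gives
\[
|\omega(a,b)|\le K\,h(a)h(b).
\]
By the $S$-unit theorem, $(\ell_v)_v$ identifies $F^\times\otimes\R$ with the
space of finitely supported real vectors, indexed by the places, whose entries
sum to zero. Extend $\omega$ bilinearly to this space. By continuity on the span
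of each group of $S$-units, $|\omega(\alpha,\beta)|\le K\|\alpha\|_1\|\beta\|_1/4$.
Let $\delta_v$ be the standard basis vectors, fix a place $u$, and put
$c_{v,w}=\omega(\delta_v-\delta_u,\delta_w-\delta_u)$. This matrix is
antisymmetric and bounded by $K$, and
$\omega(a,b)=\sum_{v,w}c_{v,w}\ell_v(a)\ell_w(b)$. \qed

\subsection*{Proof of Theorem~\ref{thm:fill}}
Let $C_1$ be the constant in Theorem~\ref{thm:key}, and take $C=4C_1^3$. We may
assume that $a$, $b$ are not roots of unity, as otherwise $a\wedge b=0$. Put
\[
\kappa=k/C_1,\qquad m=\lfloor\kappa/h(a)\rfloor,\qquad
n=\lfloor\kappa/h(b)\rfloor.
\]
Then $\kappa\ge1$ and $mn\ge\kappa^2/(4h(a)h(b))$. Alternating forms are the
linear functionals on $\bigwedge^2(F^\times\otimes\R)$, and by
Theorem~\ref{thm:key} each of them satisfies
\[
mn\,|\omega(a,b)|=|\omega(a^m,b^n)|\le C_1E_\omega(k).
\]
By the separating hyperplane theorem, $(mn/C_1)\,a\wedge b$ lies in the convex
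hull of the finitely many vectors $\pm z\wedge(1-z)$ with $h(z)\le k$. All these
vectors are rational, so the convex combination can be chosen with rational
coefficients. This expresses $a\wedge b$ with total weight at most
$C_1/(mn)\le C\,h(a)h(b)/k^2$. \qed

\section{A variant for the Rogers dilogarithm}\label{sec:Rogers}
Over $\Q$ there are no complex places, and Theorem~\ref{thm:rigid} is a
vanishing statement. It nevertheless characterizes the Rogers dilogarithm
\[
\mathcal{L}(x)=\Li_2(x)+\tfrac12\log x\,\log(1-x),\qquad 0<x<1,
\]
which is bounded and satisfies conditions (a) and (b) below.

\begin{theorem}\label{thm:Rogers}
Let $\Psi:\Q\cap(0,1)\to\R$. Assume that
\begin{enumerate}[label=(\alph*)]
\item $\Psi(x)+\Psi(1-x)=\pi^2/6$;
\item for $0<y<x<1$, the left-hand side of \eqref{eqn:five}, formed with $\Psi$,
equals $\pi^2/6$;
\item $\Psi(a/b)=o\big((\log b)^2\big)$ as $b\to\infty$, where $a/b$ is in
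lowest terms.
\end{enumerate}
Then $\Psi$ is the restriction of $\mathcal{L}$.
\end{theorem}

\begin{proof}
Put $\psi=\Psi-\mathcal{L}$, so that $\psi(1-x)=-\psi(x)$. The group generated
by $z\mapsto1-z$ and $z\mapsto1/z$ permutes the three components of
$\R\setminus\{0,1\}$ transitively, and $z\mapsto1-z$ generates the stabilizer of
$(0,1)$. Hence $\psi$ extends uniquely to $\Q\setminus\{0,1\}$ with
$\psi(1-z)=\psi(1/z)=-\psi(z)$. The extension is $o(h(z)^2)$.

Composing $\psi$ with the cross-ratio gives a function of four distinct points
of $\mathbb{P}^1(\Q)$ which is alternating and invariant under $\PGL_2(\Q)$.
Its coboundary is an alternating invariant function of five points. Up to sign,
the value of this coboundary at $(\infty,0,1,x,y)$ is the left-hand side of
\eqref{eqn:five}. By (b) it vanishes for $0<y<x<1$. Any five distinct points can
be brought into this position by a permutation and an element of $\PGL_2(\Q)$.
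So $\psi$ satisfies \eqref{eqn:five}, and $\psi=0$ by Theorem~\ref{thm:rigid}.
\end{proof}

Here too the growth condition is optimal, as we see by adding to $\mathcal{L}$
the example that follows Theorem~\ref{thm:quad}.

\begin{thebibliography}{99}

\bibitem{BT}
H.~Bass and J.~Tate,
\emph{The Milnor ring of a global field},
Algebraic $K$-theory II, Lecture Notes in Math. 342, Springer, 1973, 349--446.

\bibitem{BG}
K.~Belabas and H.~Gangl,
\emph{Generators and relations for $K_2\mathcal{O}_F$},
$K$-Theory \textbf{31} (2004), 195--231.

\bibitem{Bloch}
S.~Bloch,
\emph{Higher regulators, algebraic $K$-theory, and zeta functions of elliptic curves},
CRM Monograph Series 11, Amer. Math. Soc., 2000.

\bibitem{Borel}
A.~Borel,
\emph{Stable real cohomology of arithmetic groups},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 235--272.

\bibitem{BM}
M.~Burger and N.~Monod,
\emph{On and around the bounded cohomology of $\mathrm{SL}_2$},
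Rigidity in dynamics and geometry, Springer, 2002, 19--37.

\bibitem{Garland}
H.~Garland,
\emph{A finiteness theorem for $K_2$ of a number field},
Ann. of Math. (2) \textbf{94} (1971), 534--548.

\bibitem{Monod}
N.~Monod,
\emph{Flatmates and the bounded cohomology of algebraic groups},
preprint, 2024.

\bibitem{NY}
W.~D.~Neumann and J.~Yang,
\emph{Bloch invariants of hyperbolic $3$-manifolds},
Duke Math. J. \textbf{96} (1999), 29--59.

\bibitem{Suslin}
A.~A.~Suslin,
\emph{$K_3$ of a field, and the Bloch group},
Proc. Steklov Inst. Math. \textbf{183} (1991), 217--239.

\bibitem{Wirsing}
E.~Wirsing,
\emph{Additive and completely additive functions with restricted growth},
Recent progress in analytic number theory, Vol.~2, Academic Press, 1981, 231--280.

\end{thebibliography}

\end{document}
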